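\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\ex}{\textup{ex}}
\newcommand{\F}{\mathbb{F}}

\title{The Zarankiewicz problem in $k$-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex_{\chi \leq k}(n,F)$ denote the largest size of an $F$-free $k$-partite graph of order $n$. Tait and Timmons proved that
\[
\ex_{\chi \leq k}(n,K_{2,t+1}) \leq \sqrt{\frac{(k-1)t}{4k}}\, n^{3/2} + o(n^{3/2}),
\]
and gave a matching construction for $k=3$ and even $t$. The case $k=3$ has since been settled for all $t$. We give matching constructions with any number of parts. For every $k \geq 3$, equality holds whenever $t$ is a multiple of an explicit integer $m_k<2k^2$, where $m_k=k-1$ if $k$ or $k-1$ is an odd prime power. A second construction attains the bound, for infinitely many $n$, for every $t \geq Ck^3\log k$, where $C$ is an absolute constant. Thus, for each $k$, the constant of Tait and Timmons is best possible for all but finitely many $t$.
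\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is a copy of $F$, and the \emph{Tur\'{a}n number} $\ex(n,F)$ is the largest number of edges that such a graph can have on $n$ vertices. The graphs $K_{2,t+1}$ are among the few bipartite graphs containing a cycle whose Tur\'{a}n numbers are known asymptotically. For every $t \geq 1$,
\[
\ex(n,K_{2,t+1}) = \frac{\sqrt{t}}{2}\, n^{3/2} + o(n^{3/2}).
\]
The upper bound is due to K\"{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{KST}. The lower bound was proved for $t=1$ by Brown \cite{brown} and by Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers}, and for all $t$ by F\"{u}redi \cite{furedi}.

We study how many edges are lost when the chromatic number is bounded. Following Tait and Timmons \cite{tt}, write $\ex_{\chi \leq k}(n,F)$ for the largest number of edges in an $F$-free $k$-partite graph on $n$ vertices. They used sparse regularity to prove the following bound with error term $o(n^{3/2})$. The usual double counting gives a linear error term, and we include that argument for completeness.

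\begin{theorem}\label{ub}
For all $k \geq 2$, $t \geq 1$, and $n \geq 1$,
\[
\ex_{\chi \leq k}(n,K_{2,t+1}) \leq \sqrt{\frac{(k-1)t}{4k}}\, n^{3/2} + \frac{k-1}{2}\, n .
\]
\end{theorem}

For $k=3$ the leading term is known to be correct. Allen, Keevash, Sudakov, and Verstra\"{e}te \cite{aksv} gave a construction for $t=2$, and the main theorem of \cite{tt} covers all even $t$. Lv, Lu, and Fang \cite{llf} settled $t=1$, and Luo \cite{luo} settled all odd $t$. Tang and Zhao \cite{tz} recovered these results and solved the 3-partite problem for $K_{3,3}$. They also treat $k$-partite graphs, under the weaker requirement that there be no copy of $K_{s,t}$ with one side contained in a single part.

In a 3-partite graph, every complete bipartite subgraph has a side contained in a single part. This is false for $k \geq 4$. Two vertices from different parts may then have common neighbors in $k-2$ parts, and these contributions have to be controlled together. To our knowledge, the constant in Theorem \ref{ub} was not known to be sharp for any pair $(k,t)$ with $k \geq 4$. The best earlier lower bounds that we know of come from 3-partite graphs and from randomly partitioning F\"{u}redi's graphs \cite{tt}. Their leading constants are $\sqrt{t/6}$ and $(1-\frac1k)\frac{\sqrt t}{2}$, and both fall short of Theorem \ref{ub} by a factor that does not depend on $t$.

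Our first result extends the main theorem of \cite{tt} to any number of parts. For $k \geq 3$, let
\[
m_k =
\begin{cases}
k-1 & \text{if $k$ or $k-1$ is an odd prime power,}\\
(k-1)2^{\lceil \log_2 k \rceil} & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main}
If $k \geq 3$ and $t$ is a positive multiple of $m_k$, then
\[
\ex_{\chi \leq k}(n,K_{2,t+1}) = \sqrt{\frac{(k-1)t}{4k}}\, n^{3/2} + o(n^{3/2}).
\]
\end{theorem}

We have $m_k=k-1$ for $3 \leq k \leq 14$, and the case $k=3$ is exactly the main theorem of \cite{tt}. The smallest new case is
\[
\ex_{\chi \leq 4}(n,K_{2,4}) = \frac34\, n^{3/2} + o(n^{3/2}).
\]
For arbitrary $t>m_k$, rounding $t$ down to a multiple of $m_k$ determines $\ex_{\chi \leq k}(n,K_{2,t+1})$ to within a factor of $\sqrt{1-m_k/t}-o(1)$.

Our second result removes the divisibility condition when $t$ is large. Its construction is available only for a sparse sequence of values of $n$.

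\begin{theorem}\label{large t}
There is an absolute constant $C$ with the following property. If $k \geq 3$ and $t \geq Ck^3 \log k$ are integers, then for infinitely many $n$,
\[
\ex_{\chi \leq k}(n,K_{2,t+1}) > \sqrt{\frac{(k-1)t}{4k}}\, n^{3/2}.
\]
Consequently,
\[
\limsup_{n \to \infty} \frac{\ex_{\chi \leq k}(n,K_{2,t+1})}{n^{3/2}} = \sqrt{\frac{(k-1)t}{4k}} .
\]
\end{theorem}

For these $n$, Theorems \ref{ub} and \ref{large t} determine the extremal function to within $(k-1)n/2$. When $k \geq 4$, our results leave out finitely many values of $t$, one of which is $t=1$.

\begin{problem}
Is the leading constant in Theorem \ref{ub} best possible for $C_4=K_{2,2}$ when $k \geq 4$?
\end{problem}

Section \ref{section ub} contains the proof of Theorem \ref{ub}. Theorems \ref{main} and \ref{large t} are proved in Sections \ref{section main} and \ref{section large}, which can be read independently. Section \ref{conclusion} discusses the reach of the two constructions.

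\section{Proof of Theorem \ref{ub}}\label{section ub}

We apply the argument of \cite{KST} to each part and its complement.

\bigskip

\begin{proof}[Proof of Theorem \ref{ub}]
Let $G$ be a $K_{2,t+1}$-free graph on $n$ vertices with parts $V_1,\dots,V_k$, and put $n_i=|V_i|$. For $w \notin V_i$, let $d_i(w)$ be the number of neighbors of $w$ in $V_i$. Any two vertices have at most $t$ common neighbors, so
\[
\sum_{w \notin V_i} \max\{d_i(w)-1,0\}^2 \leq \sum_{w \notin V_i} d_i(w)(d_i(w)-1) \leq t n_i^2 .
\]
By the Cauchy-Schwarz inequality,
\[
\sum_{w \notin V_i} d_i(w) \leq \sqrt{t}\, n_i \sqrt{n-n_i} + (n-n_i).
\]
The function $x\sqrt{n-x}$ is concave on $[0,n]$. Summing over $i$ therefore gives
\[
2e(G) \leq \sqrt{t}\, n \sqrt{n-n/k} + (k-1)n,
\]
which is the stated bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section main}

Our graph is built from copies of $\F_p^2$ joined along parabolas, an idea that goes back to \cite{aksv}. The adjacency relation is essentially the one used by Zhang and Ge \cite[Theorem 2.1]{zg} to find $K_{2,t}$-free graphs with many cliques. They showed that two vertices have at most two common neighbors in each copy. To reach Theorem \ref{ub}, we need about one per copy. The exact number turns out to be governed by a product of quadratic characters, and we choose the parameters so that these characters cancel when we sum over the copies.

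We first describe the signs that are needed. Let $I$ be a set partitioned into $k$ \emph{blocks} of size $s$. A real matrix $M$ with rows and columns indexed by $I$ is a \emph{$(k,s)$-pattern} if the following conditions hold.
\begin{enumerate}
\item[(P1)] $M_{\alpha\beta}=0$ if $\alpha$ and $\beta$ lie in the same block, and $M_{\alpha\beta}=\pm1$ otherwise.
\item[(P2)] $M^T=\epsilon M$ for some $\epsilon \in \{1,-1\}$.
\item[(P3)] For distinct $\alpha,\beta \in I$, we have $(MM^T)_{\alpha\beta}=0$ if they lie in the same block, and $|(MM^T)_{\alpha\beta}| \leq s$ otherwise.
\end{enumerate}
In a finite field of odd order, $\psi$ denotes the quadratic character, with $\psi(0)=0$.

\begin{lemma}\label{patterns}
For all integers $k \geq 3$ and $r \geq 0$, there is a $(k,s)$-pattern with $(k-1)s=2^r m_k$.
\end{lemma}
\begin{proof}
If $M$ is a $(k,s)$-pattern, then
\[
M'=M \otimes \begin{pmatrix} 1 & 1\\ 1 & -1 \end{pmatrix}
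\]
is a $(k,2s)$-pattern, because the second factor is symmetric and $M'M'^T=MM^T \otimes 2I_2$. So we may assume that $r=0$.

In the first two cases we use Paley's matrices \cite{paley}. If $k$ is an odd prime power, let $M_{xy}=\psi(x-y)$ for $x,y \in \F_k$. Then $M^T=\psi(-1)M$. The standard identity
\[
\sum_z \psi(x-z)\psi(y-z)=-1 \qquad (x \neq y)
\]
shows that $M$ is a $(k,1)$-pattern. If $k-1$ is an odd prime power, take the same matrix over $\F_{k-1}$ and add an index $\infty$, with $M_{\infty x}=1$, $M_{x\infty}=\psi(-1)$, and $M_{\infty\infty}=0$. Again $M^T=\psi(-1)M$, and now distinct rows are orthogonal.

For the remaining values of $k$, let $s=2^{\lceil \log_2 k\rceil}$. Choose distinct $\theta_1,\dots,\theta_k \in \F_s$ and a nontrivial additive character $\omega:\F_s \to \{1,-1\}$. The blocks are $\{i\} \times \F_s$ for $1 \leq i \leq k$. Entries within a block are zero, and for $i \neq j$ we set
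\[
M_{(i,a),(j,b)}=\omega\big((a+\theta_i\theta_j)(b+\theta_i\theta_j)\big).
\]
This matrix is symmetric. For $l \notin \{i,j\}$, the columns of block $l$ contribute
\[
\pm \sum_{b \in \F_s} \omega\big(b\,(a+a'+(\theta_i+\theta_j)\theta_l)\big)
\]
to the inner product of rows $(i,a)$ and $(j,a')$. This is $\pm s$ if $a+a'=(\theta_i+\theta_j)\theta_l$, and is $0$ otherwise. When $i=j$ and $a \neq a'$, no $l$ satisfies this equation. When $i \neq j$, at most one does. This proves (P3).
\end{proof}

The next lemma is the well-known universality of Paley tournaments and Paley graphs \cite{gs,bt}.

\begin{lemma}\label{realize}
Let $M$ be a $(k,s)$-pattern with $M^T=\epsilon M$. For every sufficiently large prime $p \equiv \epsilon \pmod 4$, there are distinct elements $z_\alpha \in \F_p$, $\alpha \in I$, such that $\psi(z_\alpha-z_\beta)=M_{\alpha\beta}$ whenever $\alpha$ and $\beta$ lie in different blocks.
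\end{lemma}
\begin{proof}
Weil's bound \cite[Theorem 5.41]{ln} states that $|\sum_{z \in \F_p}\psi(f(z))| \leq (d-1)\sqrt p$ if $f$ is a product of $d \geq 1$ distinct monic linear factors. Hence, for distinct $z_1,\dots,z_j \in \F_p$ and any signs $\sigma_1,\dots,\sigma_j$,
\[
\sum_{z \in \F_p} \prod_{i=1}^j \big(1+\sigma_i\psi(z-z_i)\big) \geq p-j2^j\sqrt p .
\]
The terms with $z \in \{z_1,\dots,z_j\}$ contribute at most $j2^j$. If $j<ks$ and $p$ is large, then some other $z$ gives a nonzero term, and so satisfies $\psi(z-z_i)=\sigma_i$ for all $i$.

We may therefore choose distinct $z_\alpha$ one at a time so that $\psi(z_\alpha-z_\beta)=M_{\alpha\beta}$ for every earlier $\beta$ in a different block. The equation with $\alpha$ and $\beta$ exchanged follows from (P2), since $\psi(-1)=\epsilon$.
\end{proof}

Given $M$, $p$, and the elements $z_\alpha$, let $G_{M,p}$ be the graph with vertex set $I \times \F_p^* \times \F_p$ in which $(\alpha,x,a)$ and $(\gamma,y,b)$ are adjacent when $\alpha$ and $\gamma$ lie in different blocks and
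\begin{equation}\label{adjacency}
(x-y)^2=(z_\alpha-z_\gamma)(a-b).
\end{equation}
This relation is symmetric, and the blocks divide the vertices into $k$ independent sets. There are $ksp(p-1)$ vertices. Each has degree $(k-1)s(p-1)$, since the choice of $\gamma$ and $y$ in (\ref{adjacency}) determines $b$.

\begin{lemma}\label{codegree}
Any two distinct vertices of $G_{M,p}$ have at most $(k-1)s$ common neighbors.
\end{lemma}
\begin{proof}
Let the vertices be $(\alpha,x,a)$ and $(\beta,x',a')$. Let $J$ be the set of indices lying in neither the block of $\alpha$ nor the block of $\beta$. Fix $\gamma \in J$, and put $A=z_\alpha-z_\gamma$ and $B=z_\beta-z_\gamma$. A common neighbor $(\gamma,y,b)$ is determined by $y$, and eliminating $b$ gives
\begin{equation}\label{common}
\frac{(x-y)^2}{A}-\frac{(x'-y)^2}{B}=a-a'.
\end{equation}
If $N_\gamma$ is the number of solutions $y \in \F_p$ of (\ref{common}), it suffices to show that $\sum_{\gamma \in J}N_\gamma \leq (k-1)s$.

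Suppose first that $\alpha=\beta$. Then (\ref{common}) becomes
\[
(x-x')(x+x'-2y)=A(a-a').
\]
Since $(x,a) \neq (x',a')$, we get $N_\gamma \leq 1$. As $|J|=(k-1)s$, this case is done.

Now suppose that $\alpha \neq \beta$. Then $B-A=z_\beta-z_\alpha \neq 0$, and (\ref{common}) is the quadratic equation
\[
(B-A)y^2-2(Bx-Ax')y+Bx^2-Ax'^2-AB(a-a')=0.
\]
Using the identity $(Bx-Ax')^2-(B-A)(Bx^2-Ax'^2)=AB(x-x')^2$, we find that its discriminant is $4AB\Delta$, where
\[
\Delta=(x-x')^2-(z_\alpha-z_\beta)(a-a').
\]
Thus $N_\gamma=1+\psi(\Delta)M_{\alpha\gamma}M_{\beta\gamma}$. The quantity $\Delta$ does not depend on $\gamma$, and $M_{\alpha\gamma}M_{\beta\gamma}=0$ for $\gamma \notin J$. Therefore
\[
\sum_{\gamma \in J}N_\gamma=|J|+\psi(\Delta)(MM^T)_{\alpha\beta}.
\]
By (P3), the right hand side equals $(k-1)s$ if $\alpha$ and $\beta$ lie in the same block, and is at most $(k-2)s+s$ if they do not.
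\end{proof}

To pass to multiples of $(k-1)s$ we take a quotient, as F\"{u}redi did in \cite{furedi}.

\begin{lemma}\label{quotient}
Let $G$ be a $d$-regular $k$-partite graph on $N$ vertices in which any two distinct vertices have at most $\lambda$ common neighbors. Suppose that a group $H$ of order $h$ acts on $G$ by automorphisms, acts freely on the vertices, and preserves each part. Then there is a $K_{2,h\lambda+1}$-free $k$-partite graph with $N/h$ vertices and minimum degree at least $d-h\lambda$.
\end{lemma}
\begin{proof}
Take the $N/h$ orbits as vertices, and join two orbits if some edge of $G$ runs between them. The resulting graph is $k$-partite.

Let $Hu$ and $Hv$ be distinct orbits. An orbit adjacent to both contains a neighbor $w$ of $u$, and this $w$ is adjacent to $\eta v$ for some $\eta \in H$. Since $\eta v \neq u$, each $\eta$ allows at most $\lambda$ choices of $w$. So $Hu$ and $Hv$ have at most $h\lambda$ common neighbors.

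If $w$ and $\eta w$ are both neighbors of $u$, with $\eta \neq 1$, then $w$ is a common neighbor of the distinct vertices $u$ and $\eta^{-1}u$. This accounts for at most $(h-1)\lambda$ neighbors of $u$. The others lie in distinct orbits, which gives the degree bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ub}, only the lower bound is needed. Write $t=2^rm_kh$ with $h$ odd. Lemma \ref{patterns} gives a $(k,s)$-pattern $M$ with $t=(k-1)sh$, say with $M^T=\epsilon M$. Let $p$ be a large prime such that
\begin{equation}\label{primes}
p \equiv \epsilon \pmod 4 \qquad \text{and} \qquad p \equiv 1 \pmod h .
\end{equation}
The subgroup $H$ of order $h$ in $\F_p^*$ acts on the vertices of $G_{M,p}$ by
\[
\eta(\alpha,x,a)=(\alpha,\eta x,\eta^2a).
\]
This action preserves (\ref{adjacency}) and each part, and it is free because $x \neq 0$. Lemmas \ref{codegree} and \ref{quotient} give a $K_{2,t+1}$-free $k$-partite graph with $n_p=ksp(p-1)/h$ vertices and minimum degree at least $d_p=(k-1)s(p-1)-t$. As $p \to \infty$,
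\[
\frac{d_p^2}{n_p} \longrightarrow \frac{(k-1)^2sh}{k}=\frac{(k-1)t}{k},
\]
so the number of edges is at least
\[
\frac{n_pd_p}{2}=\left(\sqrt{\frac{(k-1)t}{4k}}+o(1)\right)n_p^{3/2}.
\]
Since $h$ is odd, (\ref{primes}) describes a reduced residue class modulo $4h$. By the prime number theorem for arithmetic progressions, for each large $n$ there is such a prime with $(1-o(1))n \leq n_p \leq n$. Adding $n-n_p$ isolated vertices completes the proof.
\end{proof}

\section{Proof of Theorem \ref{large t}}\label{section large}

The vertices of F\"{u}redi's graph \cite{furedi} are the nonzero vectors of $\F_q^2$, taken modulo a group of $t$ scalars. Each of our parts will be a copy of a $\frac{1}{k-1}$ fraction of this set, arranged so that, seen from any one part, the other $k-1$ parts together make up the whole set. For $k=3$ this is the idea behind the constructions in \cite{llf,luo}; see also \cite{tz}. It takes care of pairs of vertices in the same part. For pairs in different parts we need a further ingredient, namely a well-distributed subset of a fixed small field, which we transfer to $\F_q^2$ by means of leading coordinates.

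Throughout this section, $k \geq 3$ and $t \geq 1$ are fixed, logarithms are natural, and $p$ is a prime with
\[
p \equiv -1 \pmod{2(k-1)t}.
\]
Choose $\zeta \in \F_{p^2}^*$ of order $2(k-1)t$, and let
\[
K=\langle \zeta^2 \rangle, \qquad H=\langle \zeta^{2(k-1)} \rangle .
\]
Then $H$ has order $t$ and index $k-1$ in $K$, and $\eta^{p+1}=1$ for all $\eta \in K$. We call $\Phi \subset \F_{p^2}^*$ \emph{balanced} if the following conditions hold.
\begin{enumerate}
\item[(B1)] The intersection of $\Phi$ with each coset of $K$ is a single coset of $H$.
\item[(B2)] For all $a,b \in \F_{p^2}^*$, at most $\frac{t}{k-2}$ elements $\eta \in H$ satisfy $a+b\eta \in \Phi \cup \{0\}$.
\end{enumerate}

\begin{lemma}\label{balanced}
If $t \geq 96k^3\log p$, then a balanced set exists.
\end{lemma}
\begin{proof}
In each coset of $K$, choose one of the $k-1$ cosets of $H$ uniformly and independently at random. The union $\Phi$ of the chosen cosets satisfies (B1). Fix $a,b \in \F_{p^2}^*$, and let $X$ be the number of $\eta \in H$ with $a+b\eta \in \Phi$. Then $\mathbb{E}X \leq \mu$, where $\mu=t/(k-1)$.

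Suppose that $\eta \in H$ and that $a+b\eta$ lies in a given coset $cK$. Raising to the power $p+1$ gives
\[
(a+b\eta)(a^p+b^p\eta^{-1})=c^{p+1}.
\]
After multiplication by $\eta$, this is a quadratic equation in $\eta$ with leading coefficient $a^pb \neq 0$. So each coset of $K$ contributes at most $2$ to $X$, and $X/2$ is a sum of independent random variables with values in $[0,1]$.

For such a sum $Y$ with $\mathbb{E}Y \leq \nu$, and for $0<\delta \leq 1$, Chernoff's inequality gives $\mathbb{P}(Y \geq (1+\delta)\nu) \leq \exp(-\delta^2\nu/3)$. With $\delta=\frac{1}{2(k-2)}$ we obtain
\[
\mathbb{P}\big(X \geq (1+\delta)\mu\big) \leq \exp\left(-\frac{\delta^2\mu}{6}\right) \leq \exp\left(-\frac{t}{24k^3}\right) \leq p^{-4}.
\]
There are fewer than $p^4$ pairs $(a,b)$, so some choice of $\Phi$ has $X<(1+\delta)\mu$ for all of them. At most one $\eta$ satisfies $a+b\eta=0$, and the hypothesis on $t$ gives $\delta\mu \geq 1$. The count in (B2) is therefore at most $(1+2\delta)\mu=t/(k-2)$.
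\end{proof}

Fix a balanced set $\Phi$. For distinct $i,j \in \{1,\dots,k\}$, let $d(i,j) \in \{1,\dots,k-1\}$ be the residue of $j-i$ modulo $k$, and put
\[
c_{ij}=\zeta^{2d(i,j)-k}.
\]
Since $d(i,j)+d(j,i)=k$, we have $c_{ji}=c_{ij}^{-1}$. The elements $\zeta^2,\zeta^4,\dots,\zeta^{2(k-1)}$ represent the cosets of $H$ in $K$, so (B1) implies that
\begin{equation}\label{tile 1}
\text{for each $i$, the sets $c_{li}\Phi$ with $l \neq i$ partition $\F_{p^2}^*$.}
\end{equation}

Let $f$ be any odd positive integer and let $q=p^{2f}$. For $x \in \F_q$, write $\bar x=x^{p^f}$. This is a field automorphism of order two, and $\bar\zeta=\zeta^{-1}$ because $f$ is odd. In particular, $\bar H=H$ and $\bar c_{ij}=c_{ji}$. We use the nondegenerate Hermitian form
\[
\langle w,u \rangle=w_1\bar u_1+w_2\bar u_2
\]
on $\F_q^2$. Fix an ordered basis of $\F_q^2$ as a vector space over the subfield $\F_{p^2}$. From now on, the \emph{coordinates} of a vector are its $2f$ coordinates in this basis. Let $W$ be the set of nonzero vectors whose first nonzero coordinate lies in $\Phi$. The set $W$ is invariant under multiplication by $H$, and by (\ref{tile 1}),
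\begin{equation}\label{tile 2}
\text{for each $i$, the sets $c_{li}W$ with $l \neq i$ partition $\F_q^2 \setminus \{0\}$.}
\end{equation}

Let $\Gamma_q$ be the $k$-partite graph with parts $V_i=\{(i,Hu):u \in W\}$, in which $(i,Hu)$ and $(l,Hw)$ are adjacent when $i \neq l$ and
\[
\langle w,u \rangle \in c_{il}H .
\]
This condition does not depend on the representatives $u$ and $w$. Its conjugate is $\langle u,w \rangle \in c_{li}H$, so it is symmetric. By (\ref{tile 2}), each part has $\frac{q^2-1}{(k-1)t}$ vertices.

\begin{lemma}\label{same part}
The graph $\Gamma_q$ is $q$-regular, and two distinct vertices in the same part have at most $t$ common neighbors.
\end{lemma}
\begin{proof}
Fix $i$. By (\ref{tile 2}), the map $(l,Hw) \mapsto Hc_{li}w$ is a bijection from the vertices outside $V_i$ to the $H$-orbits on $\F_q^2 \setminus \{0\}$. The neighbors of $(i,Hu)$ correspond to the orbits $Hy$ with $\langle y,u \rangle \in H$. Each of these orbits has exactly one representative with $\langle y,u \rangle=1$. This linear equation has $q$ solutions, so the degree is $q$.

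Likewise, the common neighbors of distinct vertices $(i,Hu)$ and $(i,Hv)$ correspond to the vectors $y$ with $\langle y,u \rangle=1$ and $\langle y,v \rangle \in H$. If $u$ and $v$ are linearly independent over $\F_q$, there are exactly $t$ such vectors. If $v=\lambda u$ there are none, since otherwise $\bar\lambda \in H$ and so $Hu=Hv$.
\end{proof}

\begin{lemma}\label{different parts}
Two vertices in different parts of $\Gamma_q$ have at most $t$ common neighbors.
\end{lemma}
\begin{proof}
Let the vertices be $(i,Hu)$ and $(j,Hv)$, where $i \neq j$. Every common neighbor can be written as $(l,Hw)$, where $l \notin \{i,j\}$, $w \in W$, and
\begin{equation}\label{system}
\langle w,u \rangle=c_{il}, \qquad \langle w,v \rangle=\eta c_{jl}
\end{equation}
for some $\eta \in H$.

Suppose that $v=\lambda u$ with $\lambda \in \F_q$. Then (\ref{system}) gives $\bar\lambda c_{il}=\eta c_{jl}$. Conjugating and rearranging, we get $c_{il}=\eta c_{jl}\lambda$, and so $c_{il}u=c_{jl}\eta v$. This vector lies in both $c_{il}W$ and $c_{jl}W$, which are disjoint by (\ref{tile 2}). Hence there are no common neighbors in this case.

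We may now assume that $u$ and $v$ are linearly independent over $\F_q$. Let $u^*$ and $v^*$ be the vectors with
\[
\langle u^*,u \rangle=\langle v^*,v \rangle=1, \qquad \langle u^*,v \rangle=\langle v^*,u \rangle=0 .
\]
The unique solution of (\ref{system}) is $w=c_{il}u^*+\eta c_{jl}v^*$, so the pair $(l,\eta)$ determines the common neighbor.

Consider the first position in which at least one of $u^*$ and $v^*$ has a nonzero coordinate, and let $a$ and $b$ be their respective coordinates in that position. The scalars $c_{il}$ and $\eta c_{jl}$ lie in $\F_{p^2}$. So all earlier coordinates of $w$ vanish, and its coordinate in this position is $c_{il}a+c_{jl}b\eta$. Since $w \in W$,
\begin{equation}\label{leading}
c_{il}a+c_{jl}b\eta \in \Phi \cup \{0\}.
\end{equation}
It remains to count the pairs $(l,\eta)$ that satisfy (\ref{leading}).

If $a$ and $b$ are both nonzero, then by (B2) each of the $k-2$ values of $l$ allows at most $t/(k-2)$ values of $\eta$. If $b=0$, then $a \neq 0$ and (\ref{leading}) says that $a \in c_{li}\Phi$. If $a=0$, then $b \neq 0$ and, as $H\Phi=\Phi$, it says that $b \in c_{lj}\Phi$. In each of the last two cases, (\ref{tile 1}) leaves at most one value of $l$, and there are $t$ values of $\eta$. So there are at most $t$ pairs in every case.
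\end{proof}

\begin{proof}[Proof of Theorem \ref{large t}]
By Linnik's theorem (see \cite[Chapter 18]{ik}), there is an absolute constant $L$ such that, for every $m \geq 2$, each reduced residue class modulo $m$ contains a prime not exceeding $m^L$. We may therefore take $p \leq (2kt)^L$.

Choose $C \geq 1$ with $C \geq 96L(5+\log(2C))$, and put $t_0=Ck^3\log k$. Since $1 \leq \log k \leq k$, we have $\log(2kt_0) \leq (5+\log(2C))\log k$. The function $t/\log(2kt)$ is increasing for $t \geq 1$, so every $t \geq t_0$ satisfies
\[
t \geq 96Lk^3\log(2kt) \geq 96k^3\log p .
\]
Lemma \ref{balanced} now provides a balanced set. By Lemmas \ref{same part} and \ref{different parts}, for every odd $f$ the graph $\Gamma_q$ with $q=p^{2f}$ is $k$-partite, $q$-regular, and $K_{2,t+1}$-free. It has $n=\frac{k(q^2-1)}{(k-1)t}$ vertices, and its number of edges is
\[
\frac{nq}{2}=\frac n2\sqrt{\frac{(k-1)tn}{k}+1}>\sqrt{\frac{(k-1)t}{4k}}\,n^{3/2}.
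\]
This proves the first assertion. Together with Theorem \ref{ub}, it gives the second.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

The proof of Theorem \ref{main} shows that any $(k,s)$-pattern yields the asymptotic formula for all multiples $t$ of $(k-1)s$. A symmetric or skew-symmetric conference matrix of order $k$ is a $(k,1)$-pattern. So is the matrix obtained from one of order $k+1$ by deleting its last row and column. Whenever one of these exists, $m_k$ may be replaced by $k-1$.

When $k=3$, condition (B2) holds for every set $\Phi$. We may then take $f=1$ and let $p$ range over all primes congruent to $-1$ modulo $4t$. This recovers the formula $\ex_{\chi \leq 3}(n,K_{2,t+1})=\sqrt{t/6}\,n^{3/2}+o(n^{3/2})$ of \cite{tt,llf,luo} for all $t \geq 1$.

When $k \geq 4$, Lemma \ref{balanced} applies to only finitely many primes for a given $t$, and this is why Theorem \ref{large t} is limited to a sparse sequence of $n$. We have not shown that its upper limit is a limit for every large $t$. It would be interesting to find a construction over large prime fields that needs no divisibility condition on $t$.

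\begin{thebibliography}{99}

\bibitem{aksv} P.~Allen, P.~Keevash, B.~Sudakov, J.~Verstra\"{e}te, Tur\'{a}n numbers of bipartite graphs plus an odd cycle, \emph{J. Combin. Theory Ser. B} 106 (2014), 134--162.

\bibitem{bt} B.~Bollob\'{a}s, A.~Thomason, Graphs which contain all small graphs, \emph{European J. Combin.} 2 (1981), 13--15.

\bibitem{brown} W.~G.~Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{ers} P.~Erd\H{o}s, A.~R\'{e}nyi, V.~T.~S\'{o}s, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{furedi} Z.~F\"{u}redi, New asymptotics for bipartite Tur\'{a}n numbers, \emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{gs} R.~L.~Graham, J.~H.~Spencer, A constructive solution to a tournament problem, \emph{Canad. Math. Bull.} 14 (1971), 45--48.

\bibitem{ik} H.~Iwaniec, E.~Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

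\bibitem{KST} T.~K\"{o}v\'{a}ri, V.~T.~S\'{o}s, P.~Tur\'{a}n, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{ln} R.~Lidl, H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{luo} Z.~Luo, On the precise asymptotics of $\ex(n,n,n,K_{2,t})$ for even $t$, arXiv:2509.21756.

\bibitem{llf} Z.~Lv, M.~Lu, C.~Fang, A note on 3-partite graphs without 4-cycles, \emph{J. Combin. Des.} 28 (2020), 753--757.

\bibitem{paley} R.~E.~A.~C.~Paley, On orthogonal matrices, \emph{J. Math. and Phys.} 12 (1933), 311--320.

\bibitem{tt} M.~Tait, C.~Timmons, The Zarankiewicz problem in 3-partite graphs, \emph{J. Combin. Des.} 27 (2019), 391--405; arXiv:1801.09219.

\bibitem{tz} Y.~Tang, Y.~Zhao, Tripartite Zarankiewicz numbers and norm graphs, preprint, \texttt{math.gsu.edu/yzhao6/tripartite\_K33\_arXiv.pdf}.

\bibitem{zg} T.~Zhang, G.~Ge, Some extremal results on $K_{s,t}$-free graphs, arXiv:1903.03233.

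\end{thebibliography}

\end{document}
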